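\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Hb}{\overline{H}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A slicing proof of the nonlocal estimate for VPMCF]{A slicing proof of the nonlocal estimate for the Volume Preserving Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the average mean curvature of a closed immersed hypersurface with nonzero signed volume by cutting it with one well chosen hyperplane. For the Volume Preserving Mean Curvature Flow (VPMCF) this gives a short proof of the $L^2$ estimate of Lambert and M\"ader-Baumdicker, now with the optimal linear growth in time, and of their theorem that blowups of finite time singularities are ancient solutions of Mean Curvature Flow (MCF).
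\end{abstract}
\maketitle

\section{Introduction}

How much of the singularity theory of Mean Curvature Flow (MCF) survives when the enclosed volume is held fixed? Lambert and M\"ader-Baumdicker \cite{LM} showed that the constraint disappears under blowup: finite time singularities of the Volume Preserving Mean Curvature Flow (VPMCF) are modelled on ancient solutions of MCF. The heart of their theorem is an $L^2$ estimate in time for the nonlocal term. Here we obtain that estimate by integrating an inequality for a single hypersurface, whose proof takes half a page.

Let $M^n$, $n\geq1$, be a closed oriented manifold, not necessarily connected. A smooth family of immersions $X:M^n\times[0,T)\to\R^{n+1}$, $T\leq\infty$, moves by VPMCF if
\[
\partial_tX=-(H-\Hb)\nu,\qquad \Hb=\frac1{|M_t|}\int_{M_t}H\,d\mu .
\]
We write $M_t$ for the hypersurface at time $t$, $|M_t|$ for its area, $\nu$ for its unit normal, $A$ for its second fundamental form and $H$ for its mean curvature, so that $\Delta X=-H\nu$. The flow goes back to Gage \cite{Gage} and Huisken \cite{HuiskenVP}. It decreases area and keeps the signed volume equal to its initial value $V_0$.

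We recall how $\Hb$ has been estimated before. Controlling the Lagrange parameter by the dissipation of energy is an established step in the construction of weak solutions, see Bronsard and Stoth \cite{BS} and Mugnai, Seis and Spadaro \cite{MSS}. For immersions, the proof in \cite{LM} starts from Minkowski's formula, which brings in the diameter of $M_t$. The growth of the diameter is in turn bounded by $|\Hb|$, using a two-point maximum principle, and a Gronwall argument closes the loop. The outcome, for $V_0\neq0$, is
\begin{equation}\label{eq:old}
\int_0^t\Hb^2\,dt'\leq C(1+t^2)e^{c\sqrt t}
\end{equation}
\cite[Corollary 8]{LM}. Whether the growth is in fact linear is left open in \cite[Remark 5]{LM}.

The result closest to our inequality is due to Julin and Niinikoski \cite[Lemma 2.4(i)]{JN}. For the boundary of a set with controlled perimeter and volume, they show that $|\lambda|\leq C+C\|H-\lambda\|_{L^1}$ for every constant $\lambda$. This already yields linear growth for flows which bound a domain. They use a density estimate of Morini, Ponsiglione and Spadaro \cite{MPS} to find a ball of definite size that is half filled by the set, and then construct a test vector field around that ball.

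We prove an inequality of the same form for all immersions with nonzero volume, without a density estimate or a test field. Among a family of parallel slices, one has a ratio of perimeter to enclosed volume no larger than that of the whole hypersurface. By the isoperimetric inequality this slice is not small, and the flux formula on the cap above it then bounds $\Hb$. These tools are familiar from surfaces of constant mean curvature. See Korevaar, Kusner and Solomon \cite{KKS} for the flux formula, and L\'opez and Montiel \cite{LoMo}, who combine it with the coarea formula and the isoperimetric inequality for slices to estimate heights.

The paper is organised as follows. Section~\ref{sec:L2} contains the slicing argument and the resulting improvement of \eqref{eq:old}:
\begin{center}
\emph{If $V_0\neq0$, then $\int_0^t\Hb^2\,dt'\leq C(1+t)$, where $C$ depends only on $n$, $|M_0|$ and $V_0$.}
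\end{center}
No diameter bound, maximum principle or Gronwall argument enters. In Section~\ref{sec:blowup} we deduce the blowup theorem \cite[Theorem 10 and Lemma 11]{LM}, without the evolution equation of $\Hb$ used there:
\begin{center}
\emph{If $V_0\neq0$, every blowup limit moves by MCF. At a finite time singularity, type I limits are ancient and shrink homothetically, and Hamilton's type II limits are eternal.}
\end{center}
Section~\ref{sec:long} is not needed for these two results. It records that linear growth removes the extra hypotheses from the diameter bound and the long time result of \cite{LM}.

The assumption $V_0\neq0$ is not repeated in the statement of \cite[Theorem 10]{LM}, but it enters the proof through \eqref{eq:old}. Appendix~\ref{app} shows that the theorem is false without it.

\section{Notation}\label{sec:notation}

Areas and integrals are taken on the parametrising manifold, so they count multiplicity. The \emph{signed volume} of a closed oriented immersed hypersurface $\Gamma$ in $\R^k$ is $\Vol(\Gamma)=\int_\Gamma\alpha$, where $\alpha$ is any form on $\R^k$ with $d\alpha=dx_1\wedge\dots\wedge dx_k$. By Stokes' theorem it is independent of $\alpha$ and invariant under translations. In particular, for every unit vector $e$,
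\begin{equation}\label{eq:vol}
\Vol(M_t)=\frac1{n+1}\int_{M_t}\ip X\nu d\mu=\int_{M_t}\ip Xe\ip\nu e d\mu .
\end{equation}
Since $H-\Hb$ has mean zero, the first variation formulas give, along VPMCF,
\begin{equation}\label{eq:diss}
\Vol(M_t)=V_0,\qquad \frac d{dt}|M_t|=-\int_{M_t}(H-\Hb)^2d\mu .
\end{equation}

We use the classical isoperimetric inequality \cite{FF} in the following form. There is a constant $c_k$ such that every $\Gamma$ as above, connected or not, with $\Vol(\Gamma)\neq0$ satisfies
\begin{equation}\label{eq:iso}
|\Vol(\Gamma)|^{k-1}\leq c_k|\Gamma|^k .
\end{equation}
For $k=1$, where $|\Gamma|$ counts points and $c_1=1$, this only says that $\Gamma$ is not empty. For $k\geq2$ it follows from the Sobolev inequality for the winding number $w$ of $\Gamma$. Indeed, $w$ has compact support and total variation at most $|\Gamma|$, and it is integer valued, so that $|\Vol(\Gamma)|=|\int w|\leq\int|w|^{k/(k-1)}$.

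\section{Slices and $L^2$ bounds of the Lagrange parameter}\label{sec:L2}

\begin{lemma}\label{lem:slice}
Let $X:M^n\to\R^{n+1}$ be a closed oriented immersed hypersurface with signed volume $V\neq0$, and put $q=|M|/|V|$. Then
\[
|\Hb|\leq q+c_nq^n\int_M|H-\Hb|\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $e=e_{n+1}$ and $z=\ip Xe$. After a translation, $z>0$. For $s>0$ put
\[
\Gamma_s=\{z=s\}\subset M,\qquad a(s)=\int_{\{z\geq s\}}\ip\nu e d\mu .
\]
By Sard's theorem almost every $s$ is a regular value of $z$. For such $s$ the slice $\Gamma_s$ is the boundary of the cap $\{z\geq s\}$, and it is a closed oriented hypersurface immersed in $\R^n\times\{s\}$. Up to a fixed sign, $\ip\nu e d\mu$ is the pullback of $dx_1\wedge\dots\wedge dx_n$. Stokes' theorem therefore gives $|a(s)|=|\Vol(\Gamma_s)|$.

By the coarea formula, and by Fubini's theorem with \eqref{eq:vol},
\[
\int_0^\infty|\Gamma_s|\,ds=\int_M|\nabla z|\,d\mu\leq|M|,\qquad
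\int_0^\infty a(s)\,ds=\int_Mz\ip\nu e d\mu=V .
\]
Hence there is a regular value $s$ with
\begin{equation}\label{eq:good}
a(s)\neq0\qquad\text{and}\qquad|\Gamma_s|\leq q\,|a(s)| .
\end{equation}
Otherwise, integrating over the set $\{a\neq0\}$, which has positive measure, would give $|M|>q|V|$.

Fix this $s$ and write $a=a(s)$. By \eqref{eq:iso} and \eqref{eq:good}, $|a|^{n-1}\leq c_n|\Gamma_s|^n\leq c_nq^n|a|^n$, that is,
\begin{equation}\label{eq:large}
|a|^{-1}\leq c_nq^n .
\end{equation}
Now integrate the identity $\Hb\ip\nu e=-\Delta z-(H-\Hb)\ip\nu e$ over the cap. Since $|\nabla z|\leq1$, the divergence theorem gives
\[
|\Hb|\,|a|\leq|\Gamma_s|+\int_M|H-\Hb|\,d\mu .
\]
Divide by $|a|$ and use \eqref{eq:good} and \eqref{eq:large}.
\end{proof}

\begin{theorem}\label{thm:L2}
Let $(M_t)_{t\in[0,T)}$ be a VPMCF with $V_0\neq0$, and put $q_0=|M_0|/|V_0|$. Then for $0\leq t_1\leq t_2<T$,
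\[
\int_{t_1}^{t_2}\Hb^2dt\leq2q_0^2\,(t_2-t_1)+c_n^2q_0^{2n}\left(|M_{t_1}|^2-|M_{t_2}|^2\right).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:diss} we have $q\leq q_0$ at all times. Lemma~\ref{lem:slice}, the Cauchy--Schwarz inequality and \eqref{eq:diss} give
\[
\Hb^2\leq2q_0^2+2c_n^2q_0^{2n}|M_t|\int_{M_t}(H-\Hb)^2d\mu=2q_0^2-c_n^2q_0^{2n}\frac d{dt}|M_t|^2 .
\]
Integrate over $[t_1,t_2]$.
\end{proof}

\begin{remark}
Taking $t_1=0$ gives $\int_0^t\Hb^2dt'\leq C(1+t)$, which contains \eqref{eq:old}. Linear growth is optimal, because a round sphere is stationary and has $\Hb\neq0$.
\end{remark}

\section{Finite time singularities}\label{sec:blowup}

\subsection{Monotonicity formula}

To see that type I limits are self-similar we need Huisken's monotonicity formula \cite{HuiskenMono}. Its form for VPMCF is due to M\"ader-Baumdicker, following Athanassenas; see \cite[Proposition 9]{LM} and the references given there. We include the computation of the part we use. For $p\in\R^{n+1}$ and $t<t_0$ put
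\[
\Phi_{(p,t_0)}(x,t)=\frac{e^{-\frac{|x-p|^2}{4(t_0-t)}}}{(4\pi(t_0-t))^{n/2}},\qquad
\sigma=\frac{\ip{X-p}\nu}{2(t_0-t)},\qquad
\psi(t)=e^{-\frac12\int_0^t\Hb^2dt'} .
\]

\begin{proposition}\label{prop:mono}
Along VPMCF, with $\Phi=\Phi_{(p,t_0)}$,
\[
\frac d{dt}\left(\psi\int_{M_t}\Phi\,d\mu\right)\leq-\frac\psi2\int_{M_t}(H-\sigma)^2\Phi\,d\mu .
\]
\end{proposition}

\begin{proof}
The vector field $\Phi\,\frac{x-p}{2(t_0-t)}$ has tangential divergence $\partial_t\Phi+\sigma^2\Phi$ and normal component $\sigma\Phi$. So $\int\partial_t\Phi\,d\mu=\int\sigma(H-\sigma)\Phi\,d\mu$ by the divergence theorem. The normal velocity is $\Hb-H$, and $\ip{D\Phi}\nu+H\Phi=(H-\sigma)\Phi$. Therefore
\[
\frac d{dt}\int_{M_t}\Phi\,d\mu=\int_{M_t}(\sigma+\Hb-H)(H-\sigma)\Phi\,d\mu
\leq\frac12\int_{M_t}\left(\Hb^2-(H-\sigma)^2\right)\Phi\,d\mu .
\]
The claim follows since $\psi'=-\frac12\Hb^2\psi$.
\end{proof}

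\subsection{Blowup limits are MCFs}

\begin{definition}
A \emph{blowup sequence} is a sequence of rescaled flows
\[
M^i_\tau=\lambda_i\bigl(M_{t_i+\lambda_i^{-2}\tau}-p_i\bigr),\qquad-\lambda_i^2t_i\leq\tau<\lambda_i^2(T-t_i),
\]
with $\lambda_i\to\infty$. A \emph{blowup limit} $(M^\infty_\tau)$ is a locally smooth limit of a subsequence, defined on the interior of the limiting time interval. It may be empty.
\end{definition}

We use only the following property of the convergence. Near any point and time, each sheet of the limit is the graph of a smooth function $u$ on some $B\times[\tau_1,\tau_2]$, with $B$ a ball in a hyperplane. For large $i$, pieces of $M^i_\tau$ are graphs of functions $u_i$ on the same set, and $(u_i,Du_i,D^2u_i)\to(u,Du,D^2u)$ uniformly.

\begin{definition}
Suppose that $T<\infty$ and that $|A|$ is unbounded. The singularity is of \emph{type I} if $(T-t)|A|^2$ is bounded, and of \emph{type II} otherwise.
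\begin{enumerate}[label=\roman*)]
\item A \emph{type I blowup sequence} has $t_i=T$ and $p_i=p$ for a fixed $p\in\R^{n+1}$.
\item For a \emph{type II blowup sequence} (Hamilton \cite{Hamilton}), let $(x_i,t_i)$ maximise $(T-i^{-1}-t)|A|^2$ on $M^n\times[0,T-i^{-1}]$, and take $\lambda_i=|A|(x_i,t_i)$ and $p_i=X(x_i,t_i)$.
\end{enumerate}
\end{definition}

As in \cite{LM}, the theorem concerns an arbitrary convergent subsequence.

\begin{theorem}\label{thm:blowup}
Let $(M_t)_{t\in[0,T)}$ be a VPMCF with $V_0\neq0$ and $T\leq\infty$. Then every blowup limit is a solution of MCF. If a singularity occurs at $T<\infty$, then moreover:
\begin{enumerate}[label=\alph*)]
\item If it is of type I, every limit of a type I blowup sequence is ancient and homothetically shrinking: $H=-\frac{\ip X\nu}{2\tau}$ on $M^\infty_\tau$ for all $\tau<0$.
\item If it is of type II, every limit of a type II blowup sequence is eternal.
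\end{enumerate}
\end{theorem}

\begin{proof}
Take graphs $u_i\to u$ on $B\times[\tau_1,\tau_2]$ as above. Let $\Hb_i$ be the average mean curvature of $M^i_\tau$, and let $I_i=t_i+\lambda_i^{-2}[\tau_1,\tau_2]$. The length of $I_i$ tends to zero. The function $t\mapsto|M_t|^2$ is continuous, monotone and bounded, hence uniformly continuous. So by scaling and Theorem~\ref{thm:L2},
\begin{equation}\label{eq:vanish}
\int_{\tau_1}^{\tau_2}\Hb_i^2\,d\tau=\int_{I_i}\Hb^2dt\to0 .
\end{equation}
Each $M^i_\tau$ moves by VPMCF. With $v_i=\sqrt{1+|Du_i|^2}$, this means
\[
u_i(\cdot,\tau)-u_i(\cdot,\tau_1)=\int_{\tau_1}^\tau v_i\Div\Bigl(\frac{Du_i}{v_i}\Bigr)d\tau'\pm\int_{\tau_1}^\tau v_i\Hb_i\,d\tau',
\]
where the sign depends on the orientation of the sheet. The last integral tends to zero by \eqref{eq:vanish}, and the other terms converge uniformly. Thus $u$ solves graphical MCF.

a) The time intervals $[-\lambda_i^2T,0)$ exhaust $(-\infty,0)$, so the limit is ancient. By Theorem~\ref{thm:L2}, $\psi$ has a positive lower bound on $[0,T)$. Proposition~\ref{prop:mono} with $t_0=T$ then shows that $\int_{M_t}(H-\sigma)^2\Phi_{(p,T)}\,d\mu$ is integrable over $[0,T)$. Scaling again,
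\[
\int_{\tau_1}^{\tau_2}\!\int_{M^i_\tau}\Bigl(H+\frac{\ip X\nu}{2\tau}\Bigr)^2\Phi_{(0,0)}\,d\mu\,d\tau
=\int_{I_i}\int_{M_t}(H-\sigma)^2\Phi_{(p,T)}\,d\mu\,dt\to0 .
\]
Restrict the left side to the graph of $u_i$ and let $i\to\infty$. This gives $H+\frac{\ip X\nu}{2\tau}=0$ on the limit. For a solution of MCF, this equation says that $M^\infty_\tau/\sqrt{-\tau}$ has zero normal velocity.

b) The maxima $\lambda_i^2(T-i^{-1}-t_i)$ increase to $\sup(T-t)|A|^2=\infty$. As $T<\infty$, it follows that $\lambda_i\to\infty$. Since $|A|$ is bounded on compact subintervals of $[0,T)$, we get $t_i\to T$, and so $\lambda_i^2t_i\to\infty$. The rescaled time intervals therefore exhaust $\R$.
\end{proof}

\section{Diameter bounds and long time behaviour}\label{sec:long}

A uniform diameter bound is derived in \cite[Proposition 15]{LM} under the hypothesis that $\int_t^{t+h}\Hb^2dt'$ is bounded independently of $t$. By Theorem~\ref{thm:L2} this always holds when $V_0\neq0$. The proof below follows the same idea, with one Gaussian integral in place of the clearing out lemma.

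\begin{cor}\label{cor:diam}
For every VPMCF with $V_0\neq0$ there is an $R$ such that, for all $t\in[0,T)$, the image of each component of $M^n$ has extrinsic diameter at most $R$.
\end{cor}

\begin{proof}
Fix $h\in(0,T)$. By compactness it suffices to consider times $t_0\in[h,T)$. By Theorem~\ref{thm:L2}, $\psi(t_0-h)/\psi(t_0)\leq K$ with $K$ independent of $t_0$. If $p\in M_{t_0}$, then $\lim_{t\nearrow t_0}\int_{M_t}\Phi_{(p,t_0)}\,d\mu\geq1$, because the flow is smooth at time $t_0$. For a unit vector $e$ and $s=\ip pe$, Proposition~\ref{prop:mono} now gives
\[
1\leq K\int_{M_{t_0-h}}\Phi_{(p,t_0)}\,d\mu\leq\frac K{(4\pi h)^{n/2}}\int_{M_{t_0-h}}\exp\Bigl(-\frac{(\ip Xe-s)^2}{4h}\Bigr)d\mu .
\]
If a component has diameter $d$ at time $t_0$, then for suitable $e$ these values of $s$ cover an interval of length $d$. Integrating over it yields $d\leq K(4\pi h)^{(1-n)/2}|M_0|$.
\end{proof}

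The ratio $\mathcal I(M_t)=\frac{n+1}n\Hb\,V_0/|M_t|$ was introduced in \cite{LM}. For $T=\infty$, and assuming a uniform diameter bound, \cite[Theorem 16]{LM} finds a sequence of times along which it tends to either $0$ or $1$. The assumption can be dropped, and the second alternative always occurs.

\begin{cor}
If $V_0\neq0$ and $T=\infty$, then $\int_0^\infty(\mathcal I(M_t)-1)^2dt<\infty$. In particular, $\mathcal I(M_{t_i})\to1$ for some $t_i\to\infty$.
\end{cor}

\begin{proof}
Fix $t$. On each component let $Y=X-p$, where $p$ is a point in the image of that component. Then $|Y|\leq R$ by Corollary~\ref{cor:diam}. We have $\int\ip Y\nu d\mu=(n+1)V_0$ by \eqref{eq:vol}, and $\int H\ip Y\nu d\mu=n|M_t|$ by the divergence theorem. Hence
\[
(\mathcal I(M_t)-1)^2=\Bigl(\frac1{n|M_t|}\int_{M_t}(\Hb-H)\ip Y\nu d\mu\Bigr)^2\leq-\frac{R^2}{n^2}\frac d{dt}\log|M_t| ,
\]
by the Cauchy--Schwarz inequality and \eqref{eq:diss}. The right side is integrable, since \eqref{eq:iso} with $k=n+1$ gives a positive lower bound for $|M_t|$.
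\end{proof}

\appendix
\section{An example with $V_0=0$}\label{app}

\begin{example}
Let $\kappa=2^{1/(n+1)}$. Take three spheres centred at the origin: two of radius $r$ with the outer normal, and one of radius $\kappa r$ with the inner normal. The signed volume is zero, and
\[
\Hb=\frac nr\cdot\frac{2-\kappa^{n-1}}{2+\kappa^n}=\frac nr\Bigl(1-\frac1\kappa\Bigr).
\]
VPMCF requires $r'=\Hb-\frac nr$ on the small spheres and $-(\kappa r)'=\Hb+\frac n{\kappa r}$ on the large one. Both equations read $r'=-\frac n{\kappa r}$, so $r^2=2n(T-t)/\kappa$ defines a solution with a type I singularity. Here $\Hb^2$ is a positive multiple of $(T-t)^{-1}$, which is not integrable. The type I blowup at the origin contains spheres of radius $\sqrt{-2n\tau/\kappa}$, and these do not move by MCF.
\end{example}

Connectedness does not help. For $n=1$, Cernomazov \cite{Cer} constructs closed, strictly locally convex curves that shrink homothetically to a point under VPMCF. They have $V_0=0$ and $\Hb\neq0$, and they are their own type I blowups.

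\end{document}
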